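\documentclass{lmcs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\LTL}{\ensuremath{\mathsf{LTL}}}
\newcommand{\InqLTL}{\ensuremath{\mathsf{InqLTL}}}
\newcommand{\TeamLTL}{\ensuremath{\mathsf{TeamLTL}}}
\newcommand{\HLTL}{\ensuremath{\mathsf{HyperLTL}}}
\newcommand{\QPTL}{\ensuremath{\mathsf{QPTL}}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\EXPSPACE}{\textup{EXPSPACE}}
\newcommand{\Tower}{\mathsf{Tower}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\Lab}{\mathit{Lab}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\idis}{\varovee}
\newcommand{\Next}{\mathsf{X}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\Release}{\mathbin{\mathsf{R}}}
\newcommand{\Future}{\mathsf{F}}
\newcommand{\Always}{\mathsf{G}}
\newcommand{\unif}{\mathsf{unif}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\cex}{\mathsf{cex}}
\newcommand{\macro}{\mathsf{macro}}
\newcommand{\Jump}{\mathsf{Jump}}
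\newcommand{\Run}{\mathsf{Run}}
\newcommand{\halt}{\mathsf{halt}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\Clock}{\mathit{Clock}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\tpl}[1]{\langle #1\rangle}

\begin{document}

\title[Model Checking Left-Positive Inquisitive LTL]{Model Checking Left-Positive Inquisitive LTL:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inquisitive \LTL\ (\InqLTL) is a temporal logic for hyperproperties. It is interpreted over sets of traces, and its implication quantifies over subsets of traces. Bozzelli, Litak, Mittelmann, and Murano proved that, for every $k\geq 0$, model checking the left-positive formulas of implication depth at most $k$ is $k$-\EXPSPACE-complete. We give a simpler, self-contained proof of both bounds. It rests on a correspondence between the failure of a left-positive formula and the truth of an \LTL\ formula with nested existential propositional quantifiers. For the upper bound, alternating B\"uchi automata suffice and no automaton is complemented. For the lower bound, one formula describing the computation of a Turing machine is used recursively. It replaces the domino tilings, nested counter encodings, and marked teams of the original reduction, and it gives hardness for a Kripke structure that depends only on $k$.
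\end{abstract}

\maketitle

\section{Introduction}

Many security requirements, noninterference among them, constrain how the executions of a system relate to one another. They are properties of sets of traces, or \emph{hyperproperties}~\cite{CS10}. One family of specification languages for them adds trace quantifiers to \LTL, as \HLTL\ does~\cite{CFKMRS14}. A second family keeps the syntax of \LTL\ and evaluates a formula on a whole set of traces, called a \emph{team}, whose members advance together. This is the approach of \TeamLTL~\cite{KMVZ18}. The cost of model checking under team semantics depends sharply on the connectives. It is in \PSPACE\ for \TeamLTL\ without disjunction~\cite{KMVZ18}, while \TeamLTL\ with Boolean negation is as hard as third-order arithmetic~\cite{Luck20}. Several intermediate logics are classified in~\cite{VHFKY21}.

\paragraph{Inquisitive \LTL}
Bozzelli, Litak, Mittelmann, and Murano~\cite{BLMM} introduced \InqLTL, a team logic that takes its disjunction and implication from inquisitive logic~\cite{CR11}. A team satisfies $\psi\to\varphi$ if each of its subteams that satisfies $\psi$ also satisfies $\varphi$. The \emph{left-positive} fragment restricts the antecedents of implications, but allows negation and the temporal operators to be applied freely elsewhere. The main theorem of~\cite{BLMM} states that, \emph{for every $k\geq0$, model checking left-positive formulas of implication depth at most $k$ is $k$-\EXPSPACE-complete}.

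Their upper bound introduces a second semantics, over sequences of sets of states called macro-paths. This semantics is decided with hesitant alternating automata, which are dualized and made nondeterministic at each implication. The resulting automaton is tested with the space-efficient algorithm of~\cite{KVW00} for one-letter alphabets. Their lower bound encodes domino tilings by nested binary counters. Teams of marked traces serve as pointers into the encoding, and separate families of formulas compare counters, detect wrong increments, and check adjacent tiles.

\paragraph{Our contribution}
We give a simpler proof of this theorem, for both bounds and all $k$. The idea is to describe when a formula \emph{fails}. An implication fails when there exists a subteam refuting it, so failure can be expressed in \LTL\ with existential propositional quantifiers only. We call the resulting formulas \emph{layered}. They are not in prenex form: a quantifier below an ``always'' is instantiated anew at every position, and this is where the exponentials come from.
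\begin{itemize}
\item For the upper bound, we first rewrite negations as implications and then translate failure into a layered formula. No quantifier in it is negated, so the standard translation of \LTL\ into alternating B\"uchi automata extends to it without complementation.
\item For the lower bound, we take the team of \emph{all} traces. On this team, an implication whose antecedent makes some propositions uniform is exactly a universal quantifier over those propositions. It then remains to prove hardness for layered formulas. Given a way to look $N$ positions ahead, one formula describes the computation of any machine on $N$ tape cells. Applied to a machine that counts to $2^N$, it gives a way to look at least $2^N$ positions ahead. After $k$ rounds we apply the same formula to the machine that we want to simulate.
\end{itemize}
We use no lemma of~\cite{BLMM} and no earlier hardness result. The only results quoted without proof are the three textbook facts in Proposition~\ref{prop:known}.

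\paragraph{Related work}
Several ingredients are not ours. Macro-paths, and the reason why they suffice for positive antecedents (Lemma~\ref{lem:macro}), are due to~\cite{BLMM}. Evaluating the outermost temporal operators along the sequence of reachable sets of states follows Krebs et al.~\cite{KMVZ18}. The automata for the temporal operators are the usual ones~\cite{Vardi96}. Using a counting computation at one level as a yardstick for the next goes back to Meyer~\cite{Meyer75} and Stockmeyer~\cite{Stockmeyer74}. Sistla, Vardi, and Wolper~\cite{SVW87} used yardsticks for prenex quantified \LTL\ (\QPTL), and Bozzelli, Maubert, and Pinchinat~\cite{BMP15} determined the complexity of non-prenex \QPTL, of which layered formulas are a fragment. Our bounds for layered formulas are variants of these results, proved here directly. Subteams have been used to simulate arithmetical quantifiers in~\cite{Luck20,BLMM}, and inquisitive implication to simulate Boolean quantifiers in~\cite{GC24}. What we add is the two-way correspondence between left-positive \InqLTL\ and layered formulas, and the shorter proof that results from it.

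\paragraph{Outline of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:logic} defines \InqLTL\ and layered formulas. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

Put $\Tower(0,n)=n$ and $\Tower(h+1,n)=2^{\Tower(h,n)}$. A quantity is \emph{$h$-exponential} in $n$ if it is at most $\Tower(h,g(n))$ for some polynomial $g$. Sums and products of $h$-exponential quantities are $h$-exponential. The class $h$-\EXPSPACE\ consists of the languages decidable deterministically in $h$-exponential space. In particular, $0$-\EXPSPACE\ is \PSPACE.

Positions of an infinite word $w$ are numbered from $0$. We write $w(i)$ for the letter at position $i$ and $w_{\geq i}$ for the suffix that starts there. A \emph{trace} over a finite set $\AP$ of propositions is an infinite word over $2^{\AP}$, and a \emph{team} is a set of traces. For a team $\Lang$, put $\Lang_{\geq i}=\{w_{\geq i}\mid w\in\Lang\}$. For a trace $w$ and an \LTL\ formula $\theta$, the notation $w\models\theta$ has its classical meaning. We write $\overline{\theta}$ for the negation normal form of the negation of $\theta$, which has linear size.

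\paragraph{Kripke structures}
A Kripke structure $K=\tpl{S,S_0,R,\Lab}$ consists of a finite set $S$ of states, initial states $S_0\subseteq S$, a relation $R\subseteq S\times S$ in which every state has a successor, and a labelling $\Lab:S\to2^{\AP}$. We write $R[s]$ and $R[T]$ for the sets of successors of a state $s$ and of a set $T\subseteq S$. A \emph{path} is an infinite sequence $\pi$ of states with $\pi(i+1)\in R[\pi(i)]$ for all $i$. Its trace is $\Lab(\pi(0))\Lab(\pi(1))\cdots$. The team $\Lang(K)$ consists of the traces of the paths that start in $S_0$. \emph{Model checking} asks, given $K$ and a formula $\varphi$, whether $\Lang(K)$ satisfies $\varphi$.

\paragraph{B\"uchi automata}
An \emph{alternating B\"uchi automaton} $\tpl{\Sigma,Q,q_0,\delta,F}$ assigns to each state $q$ and letter $\sigma$ a positive Boolean formula $\delta(q,\sigma)$ over $Q$, possibly true or false. A run on $w$ is a $Q$-labelled tree with root label $q_0$ in which, for each node with label $q$ at depth $i$, the set of labels of its children satisfies $\delta(q,w(i))$. The run accepts if every infinite branch visits $F$ infinitely often. The automaton is \emph{nondeterministic} if every $\delta(q,\sigma)$ is a disjunction of states.

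\begin{prop}[\cite{SC85,MH84,Vardi96}]\label{prop:known}\hfill
\begin{enumerate}
\item Satisfiability of \LTL\ is in \PSPACE.
\item An alternating B\"uchi automaton with $n$ states can be converted into an equivalent nondeterministic one with at most $4^n$ states, in time polynomial in $2^n$ and in the size of the given automaton.
\item Emptiness of alternating B\"uchi automata is in \PSPACE.
\end{enumerate}
\end{prop}

\section{Inquisitive LTL}\label{sec:logic}

\paragraph{Syntax and semantics}
The formulas of \InqLTL~\cite{BLMM} are built from $\bot$ and the propositions $p\in\AP$ with $\idis$, $\wedge$, $\to$, $\Next$, $\Until$, and $\Release$. We abbreviate $\neg\varphi:=\varphi\to\bot$, $\top:=\neg\bot$, $\Future\varphi:=\top\Until\varphi$, and $\Always\varphi:=\bot\Release\varphi$. Satisfaction by a team $\Lang$ is defined as follows:
\[
\begin{array}{lcl}
\Lang\models\bot &\iff& \Lang=\emptyset\\
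\Lang\models p &\iff& p\in w(0)\text{ for all }w\in\Lang\\
\Lang\models\varphi_1\idis\varphi_2 &\iff& \Lang\models\varphi_1\text{ or }\Lang\models\varphi_2\\
\Lang\models\varphi_1\wedge\varphi_2 &\iff& \Lang\models\varphi_1\text{ and }\Lang\models\varphi_2\\
\Lang\models\varphi_1\to\varphi_2 &\iff& \text{every }\Lang'\subseteq\Lang\text{ with }\Lang'\models\varphi_1\text{ has }\Lang'\models\varphi_2\\
\Lang\models\Next\varphi &\iff& \Lang_{\geq1}\models\varphi\\
\Lang\models\varphi_1\Until\varphi_2 &\iff& \text{for some }i:\ \Lang_{\geq i}\models\varphi_2\text{ and }\Lang_{\geq j}\models\varphi_1\text{ for all }j<i\\
\Lang\models\varphi_1\Release\varphi_2 &\iff& \text{for all }i:\ \Lang_{\geq i}\models\varphi_2\text{ or }\Lang_{\geq j}\models\varphi_1\text{ for some }j<i.
\end{array}
\]
By identifying $\idis$ with $\vee$, we can also read an \InqLTL\ formula as an \LTL\ formula, and conversely.

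\begin{prop}\label{prop:basic}
For every \InqLTL\ formula $\varphi$:
\begin{enumerate}
\item $\emptyset\models\varphi$;
\item if $\Lang\models\varphi$ and $\Lang'\subseteq\Lang$, then $\Lang'\models\varphi$ (downward closure);
\item $\{w\}\models\varphi$ iff $w\models\varphi$;
\item $\Lang\models\neg\varphi$ iff $w\not\models\varphi$ for all $w\in\Lang$.
\end{enumerate}
\end{prop}
\begin{proof}
Items (1)--(3) are inductions on $\varphi$. For an implication, (2) holds because a subteam of $\Lang'$ is a subteam of $\Lang$, and (3) holds because the only proper subteam of $\{w\}$ is empty, so that (1) applies to it. The other cases are immediate. Finally, $\Lang\not\models\neg\varphi$ iff some nonempty subteam satisfies $\varphi$. By (2) this subteam can be taken to be a singleton, and (3) gives (4).
\end{proof}

\paragraph{Fragments}
The \emph{literals} are $\bot$, $\top$, $p$, and $\neg p$. A formula is \emph{positive} if it is built from literals with $\idis,\wedge,\Next,\Until,\Release$. It is \emph{left-positive} if it is built from literals and negations $\neg\xi$ of arbitrary formulas with these five connectives and with implications whose antecedent is positive. Its \emph{depth} is the nesting depth of these implications, where every $\neg\xi$ has depth $0$. Left-positive $\InqLTL_k$ consists of the left-positive formulas of depth at most $k$.\footnote{We admit $\top$ in positive formulas and ignore implications inside a negation. Both conventions can only enlarge the fragment of~\cite{BLMM}, and the formulas in our lower bound rely on neither.}

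For $P\subseteq\AP$, the positive formula
\[
\unif(P):=\bigwedge_{p\in P}\Always(p\idis\neg p)
\]
holds in a team iff all its traces have the same projection on $P$. It lets us remove negation as a separate case. Call a left-positive formula \emph{simple} if negation occurs in it only in literals.

\begin{lem}\label{lem:simple}
A left-positive formula of depth at most $k$ can be converted in polynomial time into an equivalent simple formula of depth at most $k+1$.
\end{lem}
\begin{proof}
Replace each outermost negation $\neg\xi$ that is not a literal by $\unif(\AP)\to\overline{\xi}$. Both sides of this implication are positive. The teams that satisfy its antecedent are those with at most one trace. By Proposition~\ref{prop:basic}, it therefore holds in $\Lang$ iff every $w\in\Lang$ satisfies $\overline{\xi}$, that is, iff $\Lang\models\neg\xi$.
\end{proof}

\subsection{Layered formulas}

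Let $P_0,\ldots,P_k$ be disjoint finite sets of propositions, with union $P$. \emph{Track $h$} of a trace over $P$ is its projection on $P_h$. For $0\leq h\leq k+1$, put
\[
[w]_h:=\{u\in(2^P)^\omega\mid u\text{ agrees with }w\text{ on the tracks }h,\ldots,k\}.
\]
Thus $[w]_{k+1}$ is the set of all traces. The \emph{$h$-formulas} are given by
\[
\theta::=\ell\mid\theta\wedge\theta\mid\theta\vee\theta\mid\Next\theta\mid\theta\Until\theta\mid\theta\Release\theta\mid\exists_{h-1}\,\theta',
\]
where $\ell$ is a literal over $P_h\cup\dots\cup P_k$ and $\theta'$ is an $(h-1)$-formula. The last clause is absent for $h=0$. We refer to all these formulas as \emph{layered}. They are evaluated on single traces, as in \LTL, with the additional clause
\[
w\models\exists_h\,\theta\iff u\models\theta\text{ for some }u\in[w]_{h+1}.
\]
So $\exists_h$ chooses track $h$ afresh and keeps the higher tracks.

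For the team connectives $\circ=\idis,\wedge,\Until,\Release$, let the \emph{dual} $\circ^d$ be the classical connective $\wedge,\vee,\Release,\Until$, respectively. Negating the semantic clauses for these connectives and for $\Next$ gives the following fact, which we use for both bounds.

\begin{lem}\label{lem:dual}
Suppose that, for $j=1,2$ and all $i\geq0$, we have $\Lang_{\geq i}\not\models\varphi_j$ iff $w_{\geq i}\models\theta_j$. Then $\Lang\not\models\Next\varphi_1$ iff $w\models\Next\theta_1$, and $\Lang\not\models\varphi_1\circ\varphi_2$ iff $w\models\theta_1\circ^d\theta_2$.\qed
\end{lem}

\section{Decidability results}\label{sec:upper}

We first decide satisfiability of layered formulas. We then use this decision procedure as a subroutine for model checking.

\subsection{Satisfiability of layered formulas}

\begin{prop}\label{prop:sat}
For each $k\geq0$, satisfiability of $k$-formulas is in $k$-\EXPSPACE.
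\end{prop}
\begin{proof}
For $k=0$ this is Proposition~\ref{prop:known}(1). Let $k\geq1$, and let $m$ be the size of the input, including $P$. For each subformula we build an alternating B\"uchi automaton over $2^P$ that accepts its models. A literal needs one state, whose transitions are true or false.

For a Boolean or temporal connective, take the disjoint union of the automata for the operands. Let $q_j$ be the initial state for the operand $\theta_j$, and put $\delta_j=\delta(q_j,\sigma)$. Add a new initial state $q$, with $\delta(q,\sigma)$ given by
\[
\begin{array}{c|c|c|c|c}
\theta_1\wedge\theta_2&\theta_1\vee\theta_2&\Next\theta_1&\theta_1\Until\theta_2&\theta_1\Release\theta_2\\\hline
\delta_1\wedge\delta_2&\delta_1\vee\delta_2&q_1&\delta_2\vee(\delta_1\wedge q)&\delta_2\wedge(\delta_1\vee q)
\end{array}
\]
The state $q$ is accepting only in the case of $\Release$. These transitions are the one-step unfoldings of the connectives. A branch of a run either leaves $q$ for good or stays in $q$ forever, and the latter is allowed for $\Release$ and forbidden for $\Until$, as required.

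For $\exists_h\,\theta$, make the automaton for $\theta$ nondeterministic by Proposition~\ref{prop:known}(2). Then replace each $\delta(q,\sigma)$ by the disjunction of the $\delta(q,\sigma')$ over all $\sigma'$ that agree with $\sigma$ on $P_{h+1}\cup\dots\cup P_k$. The new automaton guesses $u\in[w]_{h+1}$ letter by letter and checks that $u\models\theta$.

The automata for $h$-formulas have at most $n_h$ states, where $n_0=m$ and $n_{h+1}=m\cdot4^{n_h}$. So $n_k$ is $k$-exponential in $m$. The construction takes time polynomial in $n_k$ and $2^m$, which is $k$-exponential because $k\geq1$. Now apply Proposition~\ref{prop:known}(3).
\end{proof}

\subsection{Macro-paths}

Fix a Kripke structure $K=\tpl{S,S_0,R,\Lab}$. Following~\cite{BLMM}, a \emph{macro-path} is an infinite sequence $\rho$ of subsets of $S$ such that, for all $i$, each state of $\rho(i)$ has a successor in $\rho(i+1)$ and each state of $\rho(i+1)$ has a predecessor in $\rho(i)$. A path $\pi$ runs \emph{through} $\rho$ if $\pi(i)\in\rho(i)$ for all $i$. Let $\Lang(\rho)$ be the team of traces of these paths. We write $\rho'\sqsubseteq\rho$ if $\rho'(i)\subseteq\rho(i)$ for all $i$.

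Each state of $\rho(i)$ starts a path through $\rho_{\geq i}$, and each such path extends backwards to a path through $\rho$. Hence
\begin{equation}\label{eq:macro}
\Lang(\rho)_{\geq i}=\Lang(\rho_{\geq i})\qquad\text{and}\qquad\{w(i)\mid w\in\Lang(\rho)\}=\{\Lab(s)\mid s\in\rho(i)\}.
\end{equation}
A \emph{counterexample} to $\psi\to\varphi$ is a macro-path $\rho'$ with $\Lang(\rho')\models\psi$ and $\Lang(\rho')\not\models\varphi$.

\begin{lem}\label{lem:macro}
Let $\psi$ be positive and let $\rho$ be a macro-path. Then $\Lang(\rho)\not\models\psi\to\varphi$ iff $\psi\to\varphi$ has a counterexample $\rho'\sqsubseteq\rho$.
\end{lem}
\begin{proof}
If $\rho'\sqsubseteq\rho$, then $\Lang(\rho')\subseteq\Lang(\rho)$, which gives one direction. Conversely, let $\Lang'\subseteq\Lang(\rho)$ satisfy $\psi$ but not $\varphi$. Let $\Pi$ be the set of paths through $\rho$ whose trace is in $\Lang'$, and put $\rho'(i)=\{\pi(i)\mid\pi\in\Pi\}$. Then $\rho'$ is a macro-path, $\rho'\sqsubseteq\rho$, and $\Lang'\subseteq\Lang(\rho')$. By downward closure, $\Lang(\rho')\not\models\varphi$.

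By~\eqref{eq:macro}, the teams $\Lang'$ and $\Lang(\rho')$ have the same set of letters at each position. The truth of a positive formula depends only on this sequence of sets: a literal inspects the first set, and passing to suffixes shifts the sequence. So $\Lang(\rho')\models\psi$.
\end{proof}

\subsection{Model checking of left-positive InqLTL}

For $0\leq h\leq k$, let $P_h=\{s_h\mid s\in S\}$ be a copy of $S$, so that each track is a sequence of subsets of $S$. Track $h$ is a macro-path iff the trace satisfies
\[
\macro_h:=\Always\bigwedge_{s\in S}\Bigl[\Bigl(\neg s_h\vee\Next\bigvee_{t\in R[s]}t_h\Bigr)\wedge\Bigl(\Next\neg s_h\vee\bigvee_{t:\,s\in R[t]}t_h\Bigr)\Bigr].
\]
We translate each simple formula $\varphi$ of depth at most $h$ into an $h$-formula $\fail_h(\varphi)$ of polynomial size:
\begin{align*}
\fail_h(\ell)&:=\bigvee\{s_h\mid \Lab(s)\text{ falsifies the literal }\ell\},\\
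\fail_h(\Next\varphi)&:=\Next\,\fail_h(\varphi),\\
\fail_h(\varphi_1\circ\varphi_2)&:=\fail_h(\varphi_1)\circ^d\fail_h(\varphi_2),\\
\fail_h(\psi\to\varphi)&:=\exists_{h-1}\Bigl(\cex_{h-1}(\psi,\varphi)\wedge\Always\bigwedge_{s\in S}(\neg s_{h-1}\vee s_h)\Bigr),\\
\text{where}\quad\cex_h(\psi,\varphi)&:=\macro_h\wedge\overline{\fail_h(\psi)}\wedge\fail_h(\varphi).
\end{align*}
Since $\psi$ is positive, $\fail_h(\psi)$ has no quantifier, so its negation is again an $h$-formula.

\begin{prop}\label{prop:fail}
Let $\varphi$ be simple and of depth at most $h$, and let $\psi$ be positive.
\begin{enumerate}
\item If track $h$ of $w$ is a macro-path $\rho$, then $w\models\fail_h(\varphi)$ iff $\Lang(\rho)\not\models\varphi$.
\item A trace satisfies $\cex_h(\psi,\varphi)$ iff its track $h$ is a counterexample to $\psi\to\varphi$.
\end{enumerate}
\end{prop}
\begin{proof}
Item (2) follows from (1) for $\psi$ and $\varphi$. We prove (1) by induction on the formula. Literals are handled by the second equation of~\eqref{eq:macro}. The connectives $\idis,\wedge,\Next,\Until,\Release$ are handled by the first equation and Lemma~\ref{lem:dual}. For an implication $\psi'\to\varphi'$, the induction hypothesis gives (2) for $\psi'$ and $\varphi'$ on track $h-1$. So $\fail_h(\psi'\to\varphi')$ says that there is a counterexample $\rho'\sqsubseteq\rho$, and Lemma~\ref{lem:macro} applies.
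\end{proof}

The outermost implications of a formula need no quantifier, because they can be decided by satisfiability tests. This recovers the level of depth spent in Lemma~\ref{lem:simple}.

\begin{prop}\label{prop:mc}
For each $k\geq0$, model checking simple formulas of depth at most $k+1$ is in $k$-\EXPSPACE.
\end{prop}
\begin{proof}
For $T\subseteq S$, put $T_0=T$ and $T_{i+1}=R[T_i]$. Since every state has a successor, $\rho_T=T_0T_1\cdots$ is a macro-path. Its team $\Lang_T:=\Lang(\rho_T)$ consists of the traces of the paths that start in $T$. Thus $\Lang(K)=\Lang_{S_0}$, and $(\Lang_T)_{\geq i}=\Lang_{T_i}$ by~\eqref{eq:macro}. We decide whether $\Lang_T\models\chi$ by recursion on $\chi$.
\begin{itemize}
\item A literal is checked on the labels of the states in $T$. The connectives $\idis$, $\wedge$, and $\Next$ need at most two recursive calls.
\item Let $\chi=\varphi_1\Until\varphi_2$. Each $T_i$ determines $T_{i+1}$, so every set in $\rho_T$ already occurs at a position below $2^{|S|}$. We search these positions for the first $i$ with $\Lang_{T_i}\models\varphi_2$. Then $\chi$ holds iff $i$ exists and $\varphi_1$ holds at all earlier positions. Dually, $\varphi_1\Release\varphi_2$ fails iff there is a first position at which $\varphi_2$ fails, and $\varphi_1$ fails at all earlier positions.
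\item Let $\chi=\psi\to\varphi$, so that $\varphi$ has depth at most $k$. A macro-path $\rho'$ satisfies $\rho'\sqsubseteq\rho_T$ iff $\rho'(0)\subseteq T$, because each state of $\rho'(i+1)$ has a predecessor in $\rho'(i)$. By Lemma~\ref{lem:macro} and Proposition~\ref{prop:fail}(2), $\Lang_T\not\models\chi$ iff the $k$-formula
\[
\cex_k(\psi,\varphi)\wedge\bigwedge_{s\in S\setminus T}\neg s_k
\]
is satisfiable. We decide this by Proposition~\ref{prop:sat}.
\end{itemize}
The recursion depth is at most $|\chi|$, and each call stores a subformula and $O(|S|)$ further bits. Each satisfiability test has an input of polynomial size, and its space can be reused.
\end{proof}

Lemma~\ref{lem:simple} and Proposition~\ref{prop:mc} give the upper bound in the main theorem. The lower bound is Theorem~\ref{thm:lower} below.

\begin{thm}[\cite{BLMM}]\label{thm:main}
For every $k\geq0$, the model checking problem of left-positive $\InqLTL_k$ is $k$-\EXPSPACE-complete. For $k=0$, it is \PSPACE-complete.
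\end{thm}

\section{Lower bounds for model checking left-positive InqLTL}\label{sec:lower}

\begin{thm}\label{thm:lower}
Let $k\geq0$, and let $A$ be a language in $k$-\EXPSPACE. There are a Kripke structure $K$ and a polynomial-time map from words $x$ to left-positive $\InqLTL_k$ formulas $\varphi_x$ such that $x\in A$ iff $\Lang(K)\models\varphi_x$.
\end{thm}

We first embed layered formulas into \InqLTL. After that, the proof no longer involves teams.

\subsection{Implication as a quantifier}

Let $\AP=P=P_0\cup\dots\cup P_k$. For $1\leq h\leq k+1$, we translate each $h$-formula $\theta$ into a left-positive formula $\theta^\dagger$ of depth at most $h-1$:
\[
\ell^\dagger:=\overline{\ell},\qquad(\Next\theta)^\dagger:=\Next\theta^\dagger,\qquad(\theta_1\circ^d\theta_2)^\dagger:=\theta_1^\dagger\circ\theta_2^\dagger,
\]
\[
(\exists_0\,\theta)^\dagger:=\neg\theta,\qquad(\exists_j\,\theta)^\dagger:=\unif(P_j)\to\theta^\dagger\quad\text{for }j\geq1.
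\]
In the clause for $\exists_0$, the formula $\theta$ has no quantifier and is read as an \InqLTL\ formula. This innermost quantifier becomes a negation and adds nothing to the depth.

\begin{prop}\label{prop:embed}
Let $1\leq h\leq k+1$, and let $\theta$ be an $h$-formula. For every trace $w$, we have $w\models\theta$ iff $[w]_h\not\models\theta^\dagger$.
\end{prop}
\begin{proof}
We use induction on $\theta$. A literal over $P_h\cup\dots\cup P_k$ has the same value on $w$ as on every trace of the nonempty team $[w]_h$, which settles the base case. Since $([w]_h)_{\geq i}=[w_{\geq i}]_h$, Lemma~\ref{lem:dual} covers the Boolean and temporal connectives.

Let $\theta=\exists_{h-1}\,\eta$. If $h=1$, the claim is Proposition~\ref{prop:basic}(4). If $h\geq2$, the subteams of $[w]_h$ that satisfy $\unif(P_{h-1})$ are exactly the subsets of the teams $[u]_{h-1}$ with $u\in[w]_h$. By downward closure, $[w]_h\not\models\theta^\dagger$ iff $[u]_{h-1}\not\models\eta^\dagger$ for some $u\in[w]_h$. By the induction hypothesis, this holds iff $u\models\eta$ for some $u\in[w]_h$, that is, iff $w\models\theta$.
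\end{proof}

\subsection{Encoding of computations}

A \emph{machine} is a deterministic one-tape Turing machine that works between two end markers $\lend$ and $\rend$. It starts on $\lend$ in its initial state $q_0$, and it never crosses or overwrites a marker. We regard a halting configuration as its own successor. Let $\Gamma$ be a finite alphabet containing the tape symbols, among them the markers and the blank $\square$, and all pairs of a state and a tape symbol.

Run a machine $M$ on the tape $\lend\,x\,\square^{N-|x|}\,\rend$, where $N\geq|x|$, and write its configurations $C_0,C_1,\ldots$ as words of length $N+2$ over $\Gamma$. The \emph{history of $M$ on $x$ with $N$ cells} is the infinite word $\rend\,C_0C_1C_2\cdots$. Each letter of $C_{t+1}$ is determined by the corresponding letter of $C_t$ and its two neighbours in the history. A neighbour outside $C_t$ has no influence, since the head never crosses a marker. Hence there is a function $f_M:\Gamma^3\to\Gamma$, depending only on $M$, such that the history is the unique word $z\in\Gamma^\omega$ with
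\begin{align}
z(0)\cdots z(N+2)&=\rend\,(q_0,\lend)\,x\,\square^{N-|x|}\,\rend,\label{eq:init}\\
z(i+3+N)&=f_M\bigl(z(i),z(i+1),z(i+2)\bigr)\quad\text{for all }i\geq0.\label{eq:step}
\end{align}

Fix a machine $\Clock$ that, started on $N$ blank cells, counts through all $N$-bit numbers and then halts. Let $\tau(N)$ be the first position of its history that carries a halting state. Clearly $\tau(N)\geq2^N$. For a parameter $n\geq1$, put
\[
N_0:=n,\qquad N_{h+1}:=\tau(N_h).
\]
Then $N_h\geq\Tower(h,n)$. The exact values will not matter, and the reduction does not compute them.

\paragraph{The formulas}
Take $\Gamma$ large enough for both $\Clock$ and the machine to be simulated. For $0\leq h\leq k$, let $P_h=\{a_h\mid a\in\Gamma\}$, and represent the letter $a$ on track $h$ by the set $\{a_h\}$. We write
\[
\tpl{a}_h:=a_h\wedge\bigwedge_{b\neq a}\neg b_h,\qquad
\tpl{y}_h:=\bigwedge_{j<|y|}\Next^j\tpl{y(j)}_h\quad\text{for }y\in\Gamma^*.
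\]
Let $\halt_h$ be the disjunction of the $\tpl{a}_h$ over the letters $a$ that contain a halting state of $\Clock$.

We define two kinds of $h$-formulas by a simultaneous recursion. The formula $\Jump_h(\beta,\alpha)$ looks $N_h$ positions ahead. Its arguments are propositional formulas over $P_h$ in negation normal form. The formula $\Run_h(M,x)$ uses it to express~\eqref{eq:init} and~\eqref{eq:step}.
\begin{align*}
\Jump_0(\beta,\alpha):={}&\beta\wedge\Next\beta\wedge\dots\wedge\Next^{n-1}\beta\wedge\Next^n\alpha,\\[4pt]
\Run_h(M,x):={}&\tpl{\rend\,(q_0,\lend)\,x}_h\wedge\Next^{|x|+2}\bigl(\tpl{\square}_h\Until\tpl{\rend}_h\bigr)\wedge\Next^2\,\Jump_h\bigl(\overline{\tpl{\rend}_h},\tpl{\rend}_h\bigr)\\
&\wedge\Always\bigvee_{a,b,c\in\Gamma}\Bigl(\tpl{abc}_h\wedge\Next^3\,\Jump_h\bigl(\top,\tpl{f_M(a,b,c)}_h\bigr)\Bigr),\\[4pt]
\Jump_{h+1}(\beta,\alpha):={}&\exists_h\Bigl(\Run_h(\Clock,\varepsilon)\wedge\bigl((\beta\wedge\overline{\halt_h})\Until(\alpha\wedge\halt_h)\bigr)\Bigr).
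\end{align*}

\begin{prop}\label{prop:run}
For $0\leq h\leq k$ and every trace $w$:
\begin{enumerate}
\item $w\models\Jump_h(\beta,\alpha)$ iff $\beta$ holds at the positions $0,\ldots,N_h-1$ of $w$ and $\alpha$ holds at position $N_h$.
\item If $|x|\leq N_h$, then $w\models\Run_h(M,x)$ iff track $h$ of $w$ is the history of $M$ on $x$ with $N_h$ cells.
\end{enumerate}
\end{prop}
\begin{proof}
Item (1) is clear for $h=0$.

Assume (1) for $h$, and consider $\Run_h(M,x)$. Its last conjunct says that track $h$ is a word over $\Gamma$ that satisfies~\eqref{eq:step} with $N=N_h$. Its third conjunct says that the first $\rend$ after position $1$ is at position $N_h+2$. Given this, the first two conjuncts say that the track begins with $\rend\,(q_0,\lend)\,x$ and continues with blanks up to that position. This is~\eqref{eq:init}, so (2) holds for $h$.

Assume (2) for $h<k$, and consider $\Jump_{h+1}(\beta,\alpha)$. The quantifier does not change track $h+1$, on which $\alpha$ and $\beta$ are evaluated. Exactly one choice of track $h$ satisfies the first conjunct, namely the history of $\Clock$ with $N_h$ cells. On this history, $\halt_h$ first holds at position $\tau(N_h)=N_{h+1}$. The until formula can be fulfilled only at that position, and it is fulfilled there iff $\alpha$ holds there and $\beta$ holds at all earlier positions. So (1) holds for $h+1$.
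\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a machine $M$ and a polynomial $g$, with $g(m)>m$ for all $m$, such that $M$ decides whether $x\in A$ whenever it has at least $\Tower(k,g(|x|))$ cells. Given $x$, put $n=g(|x|)$ and
\[
\theta_x:=\Run_k(M,x)\wedge\Future\,\rej_k,\qquad\varphi_x:=(\exists_k\,\theta_x)^\dagger,
\]
where $\rej_k$ is the disjunction of the $\tpl{a}_k$ over the letters $a$ that contain the rejecting state of $M$. Since $\exists_k\,\theta_x$ is a $(k+1)$-formula, $\varphi_x$ is left-positive and has depth at most $k$.

Let $K$ have the state set $2^P$, with every state initial and labelled by itself, and with all transitions present. Then $\Lang(K)$ is the set of all traces, which equals $[w]_{k+1}$ for any $w$. By Propositions~\ref{prop:embed} and~\ref{prop:run}(2), and since $N_k\geq\Tower(k,n)$,
\[
\Lang(K)\not\models\varphi_x\iff\theta_x\text{ is satisfiable}\iff M\text{ rejects }x\text{ with }N_k\text{ cells}\iff x\notin A.
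\]

Finally, $k$, $\Gamma$, and $K$ do not depend on $x$. Each formula $\Run_h$ contains $|\Gamma|^3+1$ formulas $\Jump_h$, all with arguments of constant size. So each of the $k$ levels multiplies the size by a constant. The formulas $\Jump_0$ and the conjuncts that mention $x$ have size $O(n^2)$. Hence $\varphi_x$ has size $O(n^2)$ and is computable in polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved that model checking left-positive $\InqLTL_k$ is $k$-\EXPSPACE-complete, by passing in both directions between the failure of a team formula and the truth of a layered formula. The proof also shows how little is needed for hardness. Taking $A$ to be a complete language in Theorem~\ref{thm:lower}, the problem is hard for a single Kripke structure that depends only on $k$, and for formulas whose antecedents all have the form $\unif(P_j)$.

The upper bound depends on the positivity of antecedents, through Lemma~\ref{lem:macro} and the definition of $\cex_h$. An antecedent that contains implications can distinguish teams with the same letters at every position. Our argument therefore does not settle the decidability of model checking for unrestricted \InqLTL, which was left open in~\cite{BLMM}.

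\end{document}
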